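\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Counting Frobenius summands]
{A characterization of ordinary abelian varieties by the number of Frobenius summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

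\begin{document}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold in characteristic $p$ with $K_X$ pseudo-effective, and let $q=p^e$.
If, for a single $e$, the sheaf $F^e_*\MO_X$ has more than $q^{n-1}(\lfloor q/2\rfloor+1)$ direct summands, of arbitrary ranks, then $X$ is an ordinary abelian variety.
This bound is optimal for all $p$, $e$ and $n\geq 2$.
For $e\geq 2$, the optimal bound which forces $X$ to be an \'etale quotient of an ordinary abelian variety is $q^n/p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Take a smooth projective variety $X$ of dimension $n\geq 1$ and $e\in\Z_{>0}$, and put $q:=p^e$.
The push-forward $F^e_*\MO_X$ by the iterated absolute Frobenius morphism is locally free of rank $q^n$.
Write $\nu(E)$ for the number of indecomposable direct summands of a coherent sheaf $E$, counted with multiplicity.
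This paper is about the following problem.

\begin{enumerate}
\item[$(*)$] Suppose that $K_X$ is pseudo-effective. How large can $\nu(F^e_*\MO_X)$ be if $X$ is not an ordinary abelian variety?
\end{enumerate}

The largest conceivable value $q^n$ means that $F^e_*\MO_X$ is a sum of line bundles.
It is attained by ordinary abelian varieties.
It is also attained by toric varieties \cite{Thomsen}, so a condition on $K_X$ is needed.
Sannai and Tanaka \cite[Theorem~1.1]{ST} proved that $X$ is an ordinary abelian variety if $K_X$ is pseudo-effective and $\nu(F^e_*\MO_X)=q^n$ for infinitely many $e$.
Ejiri and Sannai \cite{ES} showed that one $e$ with $q>2$ is enough.
In terms of $(*)$, their theorem is the bound $q^n-1$ for $q>2$.
Our main theorem gives the exact answer, which is about half as large.

\begin{thm}[Theorem~\ref{main} and Proposition~\ref{ex-bielliptic}]\label{0main}
Let $X$ be an $n$-dimensional smooth projective variety over $k$. Suppose that
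\begin{itemize}
\item $K_X$ is pseudo-effective, and
\item for some $q=p^e$ and some line bundle $L$ $($e.g.\ $L=\MO_X)$,
$$\nu(F^e_*L)>q^{n-1}\left(\left\lfloor \frac q2\right\rfloor+1\right).$$
\end{itemize}
Then $X$ is an ordinary abelian variety.
For all $p$, $e$ and $n\geq 2$, there is a non-abelian $X$ with $K_X\equiv 0$ and $\nu(F^e_*\MO_X)=q^{n-1}(\lfloor q/2\rfloor+1)$.
\end{thm}

Our extremal examples are \'etale quotients of ordinary abelian varieties.
If we allow these in the conclusion, then the summands of rank one play no special role, and the critical rank is $p$.

\begin{thm}[Theorem~\ref{quotient} and Proposition~\ref{ex-rank-p}]\label{0quotient}
Let $X$ be an $n$-dimensional smooth projective variety over $k$ with $K_X$ pseudo-effective.
Suppose that one of the following holds for some $q=p^e$ and some line bundle $L$.
\begin{enumerate}
\item[(a)] Every indecomposable summand of $F^e_*L$ has rank less than $p$.
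\item[(b)] $e\geq 2$ and $\nu(F^e_*L)>q^n/p$, that is, the average rank is less than $p$.
\item[(c)] $e=1$ and $\nu(F_*L)>(2p-1)p^{n-2}$.
\end{enumerate}
Then $X$ is an \'etale quotient of an ordinary abelian variety.
The bounds in {\rm (a)} and {\rm (b)} are optimal for all $p$, all $e$ in the stated ranges and all $n\geq 2$.
\end{thm}

The restriction $e\geq 2$ cannot be removed from (b): we construct a threefold in characteristic two which violates the resulting statement (Theorem~\ref{ex-threefold}).
We do not know the optimal bound in (c). The one given is within a factor of two of it.

Both theorems come from the following dichotomy.

\begin{thm}[Proposition~\ref{orbits} and Theorem~\ref{gap}]\label{0gap}
Let $X$ be an $n$-dimensional smooth projective $F$-split variety with $K_X$ pseudo-effective.
Then exactly one of the following holds.
\begin{enumerate}
\item $X=A/\Gamma$, where $A$ is an ordinary abelian variety and $\Gamma$ is a finite group acting freely and containing no non-trivial translation. In this case $\nu(F^e_*\MO_X)=q^n/|\Gamma|+O(q^{n-1})$.
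\item For every $q=p^e$ and every line bundle $L$,
$$\nu(F^e_*L)\leq \dim_k\End(F^e_*L)\leq \Big(1+e-\frac ep\Big)q^{n-1}.$$
\end{enumerate}
\end{thm}

{\bf Outline of the proof of Theorem~\ref{0main}:}
The arguments of \cite{ST} and \cite{ES} rest on having $q^n$ torsion line bundles.
We estimate the algebra $\End(F^e_*L)$ instead.

(1) A summand of rank prime to $p$ makes $X$ $F$-split.
Then $K_X$ is torsion and $\Omega_X$ is strongly semistable of slope zero.
Tannakian duality attaches to $\Omega_X$ a holonomy group scheme $G\subset \GL_n$, and we show
$$\dim\End(F^e_*L)\leq \dim\big(k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)\big)^G.$$

(2) If $\dim G>0$, then $G$ contains $\mathbb G_m$ or $\mathbb G_a$.
For $\mathbb G_m$, the invariants are counted by weights.
For $\mathbb G_a$, we degenerate the action to a group of transvections and count invariant monomials.
In both cases there are too few invariants.

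(3) If $G$ is finite, then $X=A/\Gamma$ by a theorem of Ejiri and Yoshikawa.
The summands of $F^e_*\MO_X$ correspond to the orbits of $\Gamma$ on $(\Z/q)^n$, and Minkowski's lemma bounds their number.

{\bf Related results:}
(1) Achinger \cite{Achinger} proved that toric varieties are the only smooth projective varieties on which $F_*L$ is a sum of line bundles for all $L$.

(2) The semistability statement that we need (Theorem~\ref{JLR}) is due to Jovinelly, Lehmann and Riedl \cite{JLR}.
For earlier results, see \cite{Langer2} and \cite{PZ}.
Mallory \cite{Mallory} already used semistability of $\Omega_X$ and differential operators to restrict Frobenius summands, in order to rule out finite $F$-representation type.

(3) Holonomy groups of semistable bundles are studied in \cite{BPS}, \cite{BK} and \cite{BP}.
The construction in Subsection~\ref{holonomy} is a variant of theirs.

\section{Preliminaries}

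\subsection{Notation}

Varieties are integral and defined over $k$, and $q$ always stands for $p^e$ with $e\in\Z_{>0}$.
An open subset is {\em big} if its complement has codimension at least two.
A scheme $X$ is {\em $F$-split} if some $\MO_X$-linear map $F_*\MO_X\to\MO_X$ sends $1$ to $1$.
It is equivalent to ask this of $F^e_*\MO_X$ for one $e$.

On a projective variety, $\nu(E)$ is well defined by the Krull--Schmidt theorem \cite{Atiyah}.
The projections to the summands are linearly independent, so
$$\nu(E)\leq\dim_k\End(E).$$
As $k$ is perfect, twisting a $k$-structure by Frobenius does not change dimensions, and we ignore such twists.

Let $\rho:Y\to U$ be a finite surjective morphism of smooth varieties.
For locally free sheaves $E$ on $Y$ and $E'$ on $U$, duality gives
\begin{equation}\label{duality}
\Hom(\rho_*E,E')\simeq\Hom(E,\rho^*E'\otimes\omega_Y\otimes\rho^*\omega_U^{-1}).
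\end{equation}
For $\rho=F^e$, the twisting factor is $\omega^{1-q}$.

We call $X$ an {\em \'etale quotient} of $A$ if there is a finite \'etale surjection $A\to X$.
A vector bundle is {\em numerically flat} if it and its dual are nef.
This holds if it becomes trivial under a finite surjective morphism.
We use the following extension of a theorem of Mehta and Srinivas \cite{MS}.

\begin{thm}[{\cite[Theorem~1.1]{EY}}]\label{EY}
A smooth projective variety $X$ is an \'etale quotient of an ordinary abelian variety if and only if $X$ is $F$-split and $T_X$ is numerically flat.
\end{thm}

\subsection{Semistable sheaves}

Let $X$ be an $n$-dimensional smooth projective variety.
We fix an ample divisor $H$ and set $\deg E:=c_1(E)\cdot H^{n-1}$.
Semistability always refers to the slope $\mu=\deg/\rank$.
A torsion-free sheaf $E$ is {\em strongly semistable} if $F^{m*}E$ is semistable for all $m\geq 0$.
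We recall two facts.

\begin{enumerate}
\item[(S1)] For every torsion-free sheaf $E$, there is $m\geq 0$ such that all the Harder--Narasimhan factors of $F^{m*}E$ are strongly semistable \cite[Theorem~2.7]{Langer1}.
\item[(S2)] The tensor product of two strongly semistable sheaves, modulo torsion, is strongly semistable (\cite[Theorem~3.23]{RR}, \cite[Theorem~6.1]{Langer1}).
\end{enumerate}

The next theorem is a special case of results in \cite[Section~3]{JLR}.
We include a proof of this case for completeness.

\begin{thm}[Jovinelly--Lehmann--Riedl]\label{JLR}
Let $X$ be a smooth projective $F$-split variety.
\begin{enumerate}
\item Every semistable torsion-free sheaf on $X$ is strongly semistable.
\item If $K_X\equiv 0$, then $\Omega_X$ is semistable.
\end{enumerate}
\end{thm}

\begin{proof}
By a foliation we mean a saturated subsheaf $\MF\subset T_X$ closed under brackets and $p$-th powers.
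We first show that every foliation satisfies
\begin{equation}\label{normal}
\deg(T_X/\MF)\geq 0.
\end{equation}
Let $U$ be the big open set where $T_X/\MF$ is locally free.
The quotient $Y:=U/\MF$ is smooth, the Frobenius morphism of $U$ factors as $U\xrightarrow{\pi}Y\xrightarrow{\rho}U$, and $\pi^*\omega_Y\simeq\omega_U\otimes(\det\MF)^{1-p}$ (see \cite{Ekedahl}).
A splitting $F_*\MO_U\to\MO_U$ is non-zero on the subring $\rho_*\MO_Y$.
By \eqref{duality}, it gives a non-zero section of $\omega_Y\otimes\rho^*\omega_U^{-1}$.
The pull-back of this line bundle to $U$ is
$$\omega_U^{1-p}\otimes(\det\MF)^{1-p}\simeq\det(T_X/\MF)^{p-1}|_U.$$
This proves \eqref{normal}.

(1) Let $E$ be semistable, and take the least $m$ as in (S1). We have to show $m=0$.
Suppose $m>0$.
Let $E_\bullet$ be the Harder--Narasimhan filtration of $E':=F^{m*}E$, and let $\nabla$ be the canonical connection on $E'=F^*(F^{(m-1)*}E)$.
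If $\nabla$ preserves every $E_i$, then Cartier descent gives a filtration of $F^{(m-1)*}E$ with strongly semistable factors of decreasing slopes.
This contradicts the choice of $m$.
Hence, for some $i$, the $\MO_X$-linear map
$$T_X\to\mathcal Hom(E_i,E'/E_i),\qquad \xi\mapsto\nabla_\xi \bmod E_i$$
is non-zero.
Its kernel $\MF$ is a foliation, because the target is torsion-free, $\nabla_{[\xi,\eta]}=[\nabla_\xi,\nabla_\eta]$ and $\nabla_{\xi^p}=\nabla_\xi^p$.
By (S2), the target has $\mu_{\max}<0$.
So $\deg(T_X/\MF)<0$, contrary to \eqref{normal}.

(2) Suppose that $T_X$ is not semistable.
Since $\deg T_X=0$, its Harder--Narasimhan filtration has a term $0\neq\MF\neq T_X$ with $\mu_{\min}(\MF)\geq 0>\mu_{\max}(T_X/\MF)$.
By (1) and (S2), there is no non-zero map from $\MF\otimes\MF$ or $F^*\MF$ to $T_X/\MF$.
Thus $\MF$ is closed under brackets, and then under $p$-th powers.
This again contradicts \eqref{normal}.
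\end{proof}

\subsection{Invariants in truncated polynomial rings}

For a vector space $V$ with a basis $x_1,\dots,x_n$, we set
$$R_q(V)=\bigoplus_{l\geq 0} R^l_q(V):=\Sym(V)/(x_1^q,\dots,x_n^q).$$
The ideal does not depend on the basis.
So $\GL(V)$ acts on $R_q(V)$, and $R^l_q(E)$ is defined for every vector bundle $E$.

\begin{prop}\label{invariants}
Let $G\subset\GL(V)$ be a closed subgroup.
\begin{enumerate}
\item If $G\simeq\mathbb G_m$, then $\dim R_q(V)^G\leq q^{n-1}$.
\item If $G\simeq\mathbb G_a$, then $\dim R_q(V)^G\leq (1+e-e/p)q^{n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a basis of eigenvectors, with weights $\lambda_1,\dots,\lambda_n\in\Z$ and $\lambda_1\neq 0$.
The invariants are spanned by the monomials $\prod x_i^{a_i}$ with $0\leq a_i<q$ and $\sum a_i\lambda_i=0$.
Here $a_1$ is determined by the other exponents.

(2) In a suitable basis, the action is given by a ring homomorphism
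$$u:R_q(V)\to R_q(V)[s],\qquad u(x_j)=x_j+\sum_{i<j}c_{ij}(s)x_i,$$
where the polynomials $c_{ij}\in s\,k[s]$ are not all zero.
When $c_{ij}\neq 0$, let $d_{ij}\geq 1$ be its order of vanishing at $s=0$.
Fix real numbers $0<w_1<\dots<w_n$ which are linearly independent over $\mathbb Q$, and set
$$r:=\max_{c_{ij}\neq 0}\frac{w_j-w_i}{d_{ij}}>0.$$
By linear independence, the maximum is attained at exactly one pair.
From now on $(i,j)$ denotes this pair, and $cs^d$ is the lowest term of $c_{ij}$.

Grade $R_q(V)[s]$ by giving weight $w_l$ to $x_l$ and weight $r$ to $s$.
Define a ring homomorphism $u_0:R_q(V)\to R_q(V)[s]$ by
$$u_0(x_j)=x_j+cs^dx_i,\qquad u_0(x_l)=x_l\quad(l\neq j).$$
It preserves weights.
By the choice of $r$, every term of $u(x_l)-u_0(x_l)$ has weight greater than $w_l$, for all $l$.

Distinct monomials in $x_1,\dots,x_n$ have distinct weights.
So each non-zero $f\in R_q(V)$ contains a unique monomial $f_0$ of lowest weight.
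If $u(f)=f$, then comparing the parts of that weight gives $u_0(f_0)=f_0$.
The dimension of a subspace equals the number of lowest monomials of its non-zero elements.
Therefore it is enough to count the monomials fixed by $u_0$.

Consider a monomial with exponent $a$ at $x_i$ and exponent $b$ at $x_j$, where $0\leq a,b<q$.
If $b\neq 0$, write $b=p^vb'$ with $p\nmid b'$ and $0\leq v<e$.
Then $\binom{b}{p^v}\neq 0$ in $k$, so the monomial can be fixed only if $a+p^v\geq q$.
For each $v$, this leaves $p^{e-v}-p^{e-v-1}$ values of $b$ and $p^v$ values of $a$, hence $q-q/p$ pairs.
There are $q$ further pairs with $b=0$.
The other $n-2$ exponents are arbitrary, so there are at most
$$\big(q+e(q-q/p)\big)q^{n-2}$$
fixed monomials.
\end{proof}

\section{Basic properties}

In this section, $X$ is an $n$-dimensional smooth projective variety with $K_X$ pseudo-effective, and $L$ is a line bundle on $X$.

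\subsection{Summands of small rank}

The first lemma extends \cite[Lemmas~3.2, 4.3 and 4.4]{ST} by means of a trace argument familiar from modular representation theory.

\begin{lem}\label{split}
The following assertions hold.
\begin{enumerate}
\item If $F^e_*L$ has a direct summand of rank prime to $p$, then $X$ is $F$-split.
\item If $X$ is $F$-split, then $(p-1)K_X\sim 0$.
\item If $F^e_*L$ has an invertible direct summand $M$, then $L\simeq M^q$, and hence $\nu(F^e_*L)=\nu(F^e_*\MO_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E$ be such a summand.
By adjunction, the inclusion $E\to F^e_*L$ factors through $E\to F^e_*F^{e*}E\simeq E\otimes F^e_*\MO_X$.
So the latter map has a retraction.
Regard the retraction as a map $F^e_*\MO_X\to\mathcal End(E)$. It sends $1$ to ${\rm id}_E$.
Its composition with $(\rank E)^{-1}{\rm tr}$ is a splitting.

(2) By \eqref{duality}, a splitting gives an effective divisor $D\sim(1-p)K_X$.
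Since $K_X\cdot H^{n-1}\geq 0$, we get $D=0$.

(3) By (1) and (2), $\omega_X^{1-q}$ is trivial.
The inclusion of $M$ gives a non-zero map $M^q\to L$.
By \eqref{duality}, the projection to $M$ gives a non-zero map $L\to M^q$.
Thus $L\simeq M^q$ and $F^e_*L\simeq M\otimes F^e_*\MO_X$.
\end{proof}

The filtration below is the well-known canonical filtration (cf.\ \cite{Sun}).

\begin{lem}\label{filtration}
Assume that $X$ is $F$-split, and set $\MP:=F^{e*}F^e_*L\otimes L^{-1}$.
Then $\MP$ has a filtration with factors $R^l_q(\Omega_X)$, $l\geq 0$, and
$$\dim\End(F^e_*L)=h^0(X,\MP)\leq h^0(X,R_q(\Omega_X)).$$
\end{lem}

\begin{proof}
Let $Z$ be the fibre product of $F^e:X\to X$ with itself.
Then $F^{e*}F^e_*L\simeq{\rm pr}_{2*}{\rm pr}_1^*L$.
If $y_1,\dots,y_n$ are \'etale coordinates on $X$ and $t_i:=y_i\otimes 1-1\otimes y_i$, then locally
$$\MO_Z=\MO_X[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q).$$
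Hence the powers of the ideal of the diagonal filter ${\rm pr}_{2*}{\rm pr}_1^*L$ with factors $R^l_q(\Omega_X)\otimes L$.
This gives the filtration and the inequality.
The equality follows from \eqref{duality} and Lemma~\ref{split}(2).
\end{proof}

\subsection{The holonomy group}\label{holonomy}

Assume that $X$ is $F$-split.
Consider the abelian category of coherent sheaves on $X$ modulo those supported in codimension at least two.
Its morphisms are the homomorphisms defined over some big open set.
In particular, morphisms between vector bundles are the usual ones.
Let $\MC$ be the full subcategory given by $0$ and the semistable torsion-free sheaves of slope zero.

The image of a morphism in $\MC$ and its saturation both have degree zero, so they agree on a big open set.
It follows that $\MC$ is closed under kernels and cokernels.
It is closed under extensions and duals, and also under tensor products by Theorem~\ref{JLR}(1) and (S2).
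Each object is locally free on a big open set.
Thus $\MC$ is a rigid abelian tensor category with $\End(\MO_X)=k$.
The generic stalk is a fibre functor over $K(X)$, so $\MC$ is Tannakian.

By Lemma~\ref{split}(2) and Theorem~\ref{JLR}(2), we have $\Omega_X\in\MC$.
For a vector bundle $E$, we note two formulas:
\begin{align}
F^{m*}E&\simeq{\rm Image}\big((E^{\otimes p^m})^{\mathfrak S_{p^m}}\to\Sym^{p^m}E\big),\label{frob}\\
R_q^l(E)&\simeq{\rm Coker}\big(F^{e*}E\otimes\Sym^{l-q}E\to\Sym^lE\big).\label{trunc}
\end{align}
The first holds because the multinomial coefficients of degree $p^m$ vanish modulo $p$, except for those of pure powers.
Therefore $F^{m*}\Omega_X$ and $R^l_q(\Omega_X)$ lie in $\MC$, and so does the sheaf $\MP$ of Lemma~\ref{filtration}.

Fix $e$ and $L$, and let $\MC'$ be the Tannakian subcategory generated by $\Omega_X\oplus\MP$.
A Tannakian category with a tensor generator has a fibre functor over a finite extension of the base field \cite[Corollaire~6.20]{Deligne}.
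As $k$ is algebraically closed, $\MC'$ is tensor equivalent to the category of finite-dimensional representations of an affine group scheme $\widetilde G$ of finite type over $k$.
Ranks correspond to dimensions, since both are detected by exterior powers.
Let $V$ be the representation corresponding to $\Omega_X$, and let
$$G\subset\GL(V)$$
be the image of $\widetilde G$.
By \eqref{frob} and \eqref{trunc}, $F^{m*}\Omega_X$ corresponds to the Frobenius twist $V^{(m)}$, and $R^l_q(\Omega_X)$ corresponds to $R^l_q(V)$.
Lemma~\ref{filtration} now reads
\begin{equation}\label{end-bound}
\dim\End(F^e_*L)\leq\dim R_q(V)^G.
\end{equation}

\begin{prop}\label{finite}
If $X$ is not an \'etale quotient of an ordinary abelian variety, then $G$ has a closed subgroup isomorphic to $\mathbb G_m$ or $\mathbb G_a$.
\end{prop}

\begin{proof}
If $\dim G>0$, then $G^0_{\rm red}$ either contains a non-trivial torus or is a non-trivial smooth connected unipotent group, and we are done.
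So we assume that $G$ is finite and show that $X$ is an \'etale quotient of an ordinary abelian variety.

For large $m$, the infinitesimal group scheme $G^0$ acts trivially on $V^{(m)}$.
Thus $V^{(m)}$ is a representation of the finite constant group $\Delta:=G/G^0$.
Let $B$ be the algebra of functions on $\Delta$, on which $\widetilde G$ acts by translation.
There are equivariant isomorphisms
$$B\otimes B\simeq\prod_{\Delta}B,\qquad B\otimes V^{(m)}\simeq B^{\oplus n}$$
of $B$-algebras and of $B$-modules, respectively.
Transport them to $\MC'$.
Over a big open set $U\subset X$, we get a non-zero locally free sheaf $\mathcal B$ of commutative algebras.
By the first isomorphism, $U':=\Spec_U\mathcal B\to U$ is finite \'etale.
By the second, $F^{m*}\Omega_X$ becomes trivial on $U'$.

By the purity of the branch locus, $U'\to U$ extends to a finite \'etale cover $X'\to X$.
Since $U'$ is big in $X'$, the pull-back of $F^{m*}\Omega_X$ to $X'$ is trivial.
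Hence $T_X$ is numerically flat, and Theorem~\ref{EY} applies.
\end{proof}

\subsection{\'Etale quotients of ordinary abelian varieties}

Let $X$ be an \'etale quotient of an ordinary abelian variety.
The Galois closure of the cover is an abelian variety by the Serre--Lang theorem \cite[Section~18]{Mumford}.
The translations in the Galois group form a normal subgroup, and we divide by it.
Since ordinarity is invariant under isogeny, we can write
$$X=A/\Gamma,$$
where $A$ is an ordinary abelian variety, and $\Gamma$ acts freely and contains no non-trivial translation.
Let $\Lambda_q\simeq(\Z/q)^n$ be the group of $q$-torsion line bundles in $\Pic^0(A)$.

\begin{prop}\label{orbits}
With this notation, the following assertions hold.
\begin{enumerate}
\item $\nu(F^e_*\MO_X)$ is the number of $\Gamma$-orbits on $\Lambda_q$.
\item $\nu(F^e_*\MO_X)=q^n/|\Gamma|+O(q^{n-1})$ as $e\to\infty$.
\item If $\Gamma\neq 1$, then $\nu(F^e_*\MO_X)\leq q^{n-1}(\lfloor q/2\rfloor+1)$.
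\end{enumerate}
\end{prop}

\begin{proof}
(1) As $\pi:A\to X$ is \'etale, we have
$$\pi^*F^e_*\MO_X\simeq F^e_*\MO_A\simeq\bigoplus_{M\in\Lambda_q}M,$$
where the second isomorphism is \cite[Lemma~4.5]{ST}.
There is no non-zero map between distinct members of $\Lambda_q$.
So the endomorphism algebra of this sheaf is $k^{\Lambda_q}$, and $\Gamma$ permutes its factors through the action on $\Lambda_q$.
By Galois descent, $\End(F^e_*\MO_X)\simeq k^{\Lambda_q/\Gamma}$.
This proves (1).

(2) The group $\Gamma$ acts on the $p$-adic Tate module $\varprojlim\Lambda_{p^m}\simeq\Z_p^n$ of the dual abelian variety $\widehat A$.
This action is faithful.
Indeed, suppose that $\gamma$ acts trivially.
Then the kernel of $\gamma^*-1\in\End(\widehat A)$ contains all the $p$-power torsion points.
Its reduced identity component has $p$-rank $n$, hence is $\widehat A$.
Thus $\gamma$ is a translation, and $\gamma=1$.

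Minkowski's lemma says that an element of finite order in $\GL_n(\Z_p)$ is trivial if it is congruent to $1$ modulo $p$ (modulo $4$ when $p=2$).
So, for $\gamma\neq 1$, the matrix $\gamma-1$ has an entry which is not divisible by $p$ (by $4$ when $p=2$).
The row containing this entry shows
\begin{equation}\label{fixed}
|\Lambda_q^\gamma|\leq\gcd(2,q)\,q^{n-1}.
\end{equation}
Now (2) follows from Burnside's formula.

(3) By \eqref{fixed}, there are at most $\gcd(2,q)q^{n-1}$ orbits with one element.
Hence the number of orbits is at most
$$\frac{q^n+\gcd(2,q)q^{n-1}}2=q^{n-1}\left(\left\lfloor\frac q2\right\rfloor+1\right).$$
\end{proof}

\section{Characterizations by the number of summands}

We begin with the estimate in Theorem~\ref{0gap}(2).
Note that the two cases of Theorem~\ref{0gap} exclude each other, as one sees by letting $e\to\infty$.

\begin{thm}\label{gap}
Let $X$ be an $n$-dimensional smooth projective $F$-split variety with $K_X$ pseudo-effective.
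Assume that $X$ is not an \'etale quotient of an ordinary abelian variety.
Then the following hold for every $q=p^e$ and every line bundle $L$.
\begin{enumerate}
\item $\dim\End(F^e_*L)\leq(1+e-e/p)q^{n-1}$.
\item $F^e_*L$ has an indecomposable direct summand of rank at least $p$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Subsection~\ref{holonomy}.
By Proposition~\ref{finite}, $G$ contains $\mathbb G_m$ or $\mathbb G_a$.
So (1) follows from \eqref{end-bound} and Proposition~\ref{invariants}.

To prove (2), suppose that all the indecomposable summands have rank less than $p$.
Then $\dim\End(F^e_*L)\geq q^n/(p-1)>q^{n-1}$.
By \eqref{end-bound} and Proposition~\ref{invariants}(1), $G$ does not contain $\mathbb G_m$.
Hence $G(k)$ has a non-trivial unipotent element.
By the Jordan decomposition, it lifts to a unipotent element $u\in\widetilde G(k)$.

The representation corresponding to $\MP$ is a direct sum of representations of dimension less than $p$, so it is killed by $(u-1)^{p-1}$.
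By Lemma~\ref{filtration}, the same is true of its subquotient $R^{p-1}_q(V)=\Sym^{p-1}V$.
On the other hand, there are linearly independent $x,y\in V$ with $ux=x$ and $uy=y+x$.
Then
$$(u-1)^{p-1}y^{p-1}=(p-1)!\,x^{p-1}\neq 0,$$
which is absurd.
\end{proof}

\begin{thm}\label{quotient}
Let $X$ be an $n$-dimensional smooth projective variety with $K_X$ pseudo-effective.
If one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem~\ref{0quotient} holds, then $X$ is an \'etale quotient of an ordinary abelian variety.
\end{thm}

\begin{proof}
In each case $\nu(F^e_*L)>q^n/p$, so some non-zero summand has rank less than $p$.
By Lemma~\ref{split}(1), $X$ is $F$-split.
Suppose that the conclusion fails.
Then Theorem~\ref{gap}(2) excludes (a), and Theorem~\ref{gap}(1) with $e=1$ excludes (c).
For $e\geq 2$, we have
$$1+e-e/p\leq p^{e-1},$$
because $1+e/2\leq 2^{e-1}$ and $1+e\leq 3^{e-1}$.
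So Theorem~\ref{gap}(1) gives $\nu(F^e_*L)\leq q^n/p$, which excludes (b).
\end{proof}

We now prove the main theorem.

\begin{thm}\label{main}
Let $X$ be an $n$-dimensional smooth projective variety with $K_X$ pseudo-effective.
If $\nu(F^e_*L)>q^{n-1}(\lfloor q/2\rfloor+1)$ for some $q=p^e$ and some line bundle $L$, then $X$ is an ordinary abelian variety.
\end{thm}

\begin{proof}
Since $\nu(F^e_*L)>q^n/2$, some summand is invertible.
By Lemma~\ref{split}, $X$ is $F$-split and we may assume $L=\MO_X$.
We have $e\leq 2^{e-1}\leq\lfloor q/2\rfloor$, and therefore
$$\dim\End(F^e_*\MO_X)\geq\nu(F^e_*\MO_X)>(1+e)q^{n-1}.$$
By Theorem~\ref{gap}(1), $X$ is an \'etale quotient of an ordinary abelian variety.
Write $X=A/\Gamma$ as in Proposition~\ref{orbits}.
By part (3) of that proposition, $\Gamma$ is trivial.
\end{proof}

\begin{rem}
The pseudo-effectiveness of $K_X$ was used only in Lemma~\ref{split}(2).
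In all of the above, it can be replaced by the condition that $K_X\cdot H^{n-1}\geq 0$ for one ample divisor $H$.
\end{rem}

\section{On the number of summands for some special varieties}

In this section we test the bounds on examples.

\subsection{Bielliptic varieties}

The following example shows that Theorem~\ref{main} is optimal.
For $q=n=2$, it is the Igusa surface discussed in \cite[Section~6]{ES}.

\begin{prop}\label{ex-bielliptic}
For every $p$ and $n\geq 2$, there is a smooth projective $n$-fold $X$ with $K_X\equiv 0$ which is not an abelian variety and satisfies
$$\nu(F^e_*\MO_X)=q^{n-1}(\lfloor q/2\rfloor+1)\quad\text{for all }e.$$
\end{prop}

\begin{proof}
Let $B$ be an ordinary abelian variety of dimension $n-1$, and let $C$ be an ordinary elliptic curve.
Choose a point $b\in B(k)$ of order two. It exists even if $p=2$, as $B$ is ordinary.
Let $X$ be the quotient of $B\times C$ by the free involution $(x,y)\mapsto(x+b,-y)$.
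This involution is not a translation, so $X$ is not an abelian variety.
It acts on $\Lambda_q=(\Z/q)^{n-1}\oplus\Z/q$ by $(1,-1)$.
There are $q^{n-1}(\lfloor q/2\rfloor+1)$ orbits, and we apply Proposition~\ref{orbits}(1).
\end{proof}

\subsection{Inseparable covers of ruled surfaces}

Next we show that (a) and (b) in Theorem~\ref{0quotient} are optimal.
Inseparable covers were used in \cite[Theorem~1.4]{ST} to decompose $F_*\MO_X$ on a singular surface.
Here a twist by a $p$-torsion line bundle makes the cover smooth.

\begin{prop}\label{ex-rank-p}
For every $p$ and $n\geq 2$, there is a smooth projective $n$-fold $X$ with the following properties.
\begin{enumerate}
\item $pK_X$ is linearly equivalent to a non-zero effective divisor. In particular, $X$ is not an \'etale quotient of an abelian variety.
\item For every $e$, the sheaf $F^e_*\MO_X$ is a direct sum of $q^n/p$ indecomposable bundles of rank $p$.
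\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be an ordinary elliptic curve, $N$ a line bundle of order $p$ on $C$, and $\tau$ a nowhere vanishing section of $N^p$.
Write $\tau=g\sigma^p$ for a local generator $\sigma$ of $N$.
The forms $dg/g$ glue to a global $1$-form $\theta$.
If $\theta=0$, then each $g$ is a $p$-th power, and the sections $g^{1/p}\sigma$ glue to a trivialization of $N$.
Hence $\theta\neq 0$, and $\theta$ vanishes nowhere.

Set $Y:=\mathbb P^1\times C$ and $M:=\MO(3)\boxtimes N$.
Take $s\in H^0(\mathbb P^1,\MO(3p))$ with simple zeros, and let
$$\pi:S:=\Spec_Y\Big(\bigoplus_{i=0}^{p-1}M^{-i}\Big)\to Y$$
be the cover given by the $p$-th root of $s\boxtimes\tau\in H^0(Y,M^p)$.
Its local equation is $z^p=sg$.
The form $d(sg)=g(ds+s\theta)$ vanishes nowhere, because $s$ and $ds$ have no common zero.
So $S$ is smooth. It is connected, being homeomorphic to $Y$.
By adjunction,
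$$\omega_S\simeq\pi^*\big(\MO(3p-5)\boxtimes N^{p-1}\big).$$
Thus $S$ satisfies (1).

There is a finite flat morphism $\rho:Y\to S$ of degree $p$ with $\rho\pi=F_S$ and $\pi\rho=F_Y$.
Therefore
$$(F^e_S)_*\MO_S\simeq\bigoplus_{i=0}^{p-1}\rho_*(F_Y^{e-1})_*\big(\MO(-3i)\boxtimes N^{-i}\big).$$
Every vector bundle on $\mathbb P^1$ is a sum of line bundles.
So is $(F^{e-1}_C)_*N^{-i}$: it is a twist of $(F^{e-1}_C)_*\MO_C$, since $\Pic^0(C)$ is divisible.
It follows that $(F^e_S)_*\MO_S$ is a sum of push-forwards of line bundles by $\rho$, each of rank $p$.

Finally, set $X:=S\times B$ for an ordinary abelian variety $B$ of dimension $n-2$.
Then (1) holds, and $F^e_*\MO_X\simeq F^e_*\MO_S\boxtimes F^e_*\MO_B$ is a sum of bundles of rank $p$.
They are indecomposable by (1) and Lemma~\ref{split}(1),(2).
\end{proof}

\subsection{A threefold in characteristic two}

The last example shows that the bound $q^n/p$ does not hold in general for $e=1$.
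It is a quotient of Godeaux--Serre type.

\begin{thm}\label{ex-threefold}
Let $p=2$.
There is a smooth projective $F$-split threefold $X$ with $K_X\sim 0$ and $\nu(F_*\MO_X)\geq 5$ which is not an \'etale quotient of an abelian variety.
\end{thm}

\begin{proof}
Let $a_1,b_1,\dots,a_4,b_4$ be the coordinates of $\mathbb P^7$.
For $1\leq i,j\leq 4$, take general linear forms $\ell_{ji}=\ell_{ji}(a_i,b_i)$, and set
$$\ell_j:=\sum_{i=1}^4\ell_{ji},\qquad f_j:=a_jb_j+\ell_j^2,\qquad W:=\{f_1=\dots=f_4=0\}.$$
For general $\ell_j$, the quadric $f_j$ does not vanish at a given point.
So it lowers the dimension of any given non-empty closed subset of $\mathbb P^7$.
In particular, $W$ is a three-dimensional complete intersection, with $\omega_W\simeq\MO_W$ and $H^0(W,\MO_W)=k$.

Let $\chi_1,\dots,\chi_4$ be the four characters of $\Sigma:=\mu_2\times\mu_2$, and let $\Sigma$ act on $a_i$ and $b_i$ through $\chi_i$.
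The $f_j$ are invariant.
Let $\pi:W\to X:=W/\Sigma$ be the quotient. It is projective and connected.

\begin{step}
The morphism $\pi$ is a $\Sigma$-torsor and $X$ is smooth.
\end{step}

At a point of $W$, at most one of the pairs $(a_i,b_i)$ vanishes.
For instance, if the first two pairs vanish, then also $\ell_1=\ell_2=0$.
These equations define a line, on which general $f_3$ and $f_4$ have no common zero.
By symmetry, it is enough to consider the chart $a_2a_3a_4\neq 0$.

Normalize $a_2=1$.
Then $\Sigma$ acts on $a_3,a_4$ through a basis of its character group, and on $a_1,b_1$ through the product of these two characters.
So the chart is a $\Sigma$-torsor over $\mathbb G_m^2\times\mathbb A^5$, with coordinates
$$A_3=a_3^2,\quad A_4=a_4^2,\quad\alpha=\frac{a_1}{a_3a_4},\quad\beta=\frac{b_1}{a_3a_4},\quad\beta_i=\frac{b_i}{a_i}\ \ (i=2,3,4).$$
Put $A_2:=1$. The equations of $X$ are
\begin{align*}
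f_1&=A_3A_4\big(\alpha\beta+\ell_{11}(\alpha,\beta)^2\big)+\sum_{i=2}^4A_i\ell_{1i}(1,\beta_i)^2,\\
f_j&=A_j\beta_j+A_3A_4\ell_{j1}(\alpha,\beta)^2+\sum_{i=2}^4A_i\ell_{ji}(1,\beta_i)^2\qquad(j=2,3,4).
\end{align*}
We have $\partial f_j/\partial\beta_i=\delta_{ij}A_i$ for $1\leq j\leq 4$ and $2\leq i\leq 4$.
Hence the Jacobian matrix has rank four unless $df_1=0$.
Suppose that $f_1=df_1=0$ at a point.
The derivatives in $\alpha,\beta$ give $\alpha=\beta=0$.
Those in $A_3,A_4$ then give $\ell_{13}=\ell_{14}=0$, and $f_1=0$ gives $\ell_{12}=0$.
So the corresponding point of $\mathbb P^7$ lies on the plane
$$a_1=b_1=\ell_{12}=\ell_{13}=\ell_{14}=0.$$
This plane depends only on $\ell_1$, and general $f_2,f_3,f_4$ have no common zero on it.
Thus $X$ is smooth.

\begin{step}
The variety $X$ is $F$-split, $K_X\sim 0$, and $\nu(F_*\MO_X)\geq 5$.
\end{step}

Write $\pi_*\MO_W=\bigoplus_\chi N_\chi$ for the decomposition by characters.
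Since $\pi$ is a torsor, $\chi\mapsto N_\chi$ is a homomorphism to $\Pic(X)$.
It is injective because $h^0(W,\MO_W)=1$.
So the $N_\chi$ are four distinct $2$-torsion line bundles.

Modulo the squares of the coordinates, $f_1f_2f_3f_4$ equals $\prod_j a_jb_j\neq 0$.
By Fedder's criterion \cite{Fedder}, $W$ is $F$-split.
As $\MO_X$ is a direct summand of $\pi_*\MO_W$, so is $X$.
By duality, $\omega_X$ is a direct summand of $\pi_*\omega_W\simeq\bigoplus_\chi N_\chi$.
Hence $K_X$ is torsion, and $K_X\sim 0$ by Lemma~\ref{split}(2).

Since $N_\chi\otimes F_*\MO_X\simeq F_*\MO_X$, each $N_\chi$ is a direct summand of $F_*\MO_X$.
This sheaf has rank eight, so the Krull--Schmidt theorem gives $\nu(F_*\MO_X)\geq 5$.

\begin{step}
The variety $X$ is not an \'etale quotient of an abelian variety.
\end{step}

The $\Sigma$-linearized sheaf $\MO_W(1)$ descends to a line bundle $D$ on $X$, and $D^3=16/4=4$.
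On an \'etale quotient of an abelian threefold, the Riemann--Roch theorem would give $\chi(X,D)=D^3/6$.
This is not an integer.
\end{proof}

For $e=1$ and $n\geq 2$, the optimal bound in Theorem~\ref{0quotient}(c) lies between $p^{n-1}$ and $(2p-1)p^{n-2}$, by Proposition~\ref{ex-rank-p} and Theorem~\ref{quotient}.
Theorem~\ref{ex-threefold} shows that it is not the lower value for $p=2$ and $n=3$.
We leave the following question open.

\begin{ques}
Let $p$ be odd, and let $X$ be a smooth projective $n$-fold with $K_X$ pseudo-effective and $\nu(F_*\MO_X)>p^{n-1}$.
Is $X$ an \'etale quotient of an ordinary abelian variety?
\end{ques}

\end{document}
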